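\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[On the polar-finite decomposition of admissible characters]{On the polar-finite decomposition of\\ admissible $A_1^{(1)}$ characters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}


\begin{abstract}
The Kac--Wakimoto admissible characters of $A_1^{(1)}$ are quotients of theta functions, and their Fourier coefficients are the string functions. For positive level and even spin, Borozenets and Mortenson split such a character into a finite part, made of string functions and theta functions, and a polar part, made of Appell functions. Their proof passes through Hecke-type double-sums and a quasi-periodic relation. We give a short proof that needs neither, and that covers at the same time the odd-spin theorem of Konenkov and Mortenson. We show that the character is the average of a single rational function, and we read off the decomposition term by term. We also recover the quasi-periodic relation in a few lines, and we make exact a heuristic Appell function expansion of the string functions.
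\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kac and Wakimoto \cite{KW} found that affine Kac--Moody algebras have representations of fractional level whose characters are still modular. These are the admissible representations. For $A_1^{(1)}$, their string functions give the characters of the generalized parafermionic theories of Ahn, Chung, and Tye \cite{ACT}.

At positive integral level, a character is a finite linear combination of theta functions with string functions as coefficients, see Kac and Peterson \cite{KP}. At fractional level the character has poles, so no such expansion can hold. Zwegers \cite{Zw} and Dabholkar, Murthy, and Zagier \cite{DMZ} showed what to expect instead for a meromorphic Jacobi form: a finite part, which is a theta expansion, plus a polar part built from Appell functions.

Borozenets and Mortenson \cite[Theorem 2.3]{BM2} obtained an explicit decomposition of this kind for the admissible characters of positive level and even spin. From it they derived mock theta conjecture-like identities at levels $1/2$, $1/3$, $2/3$, and $1/5$, extending their earlier work \cite{BM1}. Konenkov and Mortenson went on to treat level $2/5$ \cite{KM1} and odd spin \cite{KM3}. The purpose of this paper is to give a short proof of the decomposition.

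In Section \ref{subsection:characters} we fix notation. In Section \ref{subsection:earlier} we describe the earlier proof and say where the ideas in ours come from.

\subsection{Admissible characters and string functions}\label{subsection:characters}
Throughout, $p$ and $j$ are coprime positive integers, and
\begin{equation*}
p':=2p+j,\qquad N:=\frac{p'}{p}-2=\frac{j}{p}.
\end{equation*}
Thus $N$ is an arbitrary positive admissible level. The spin is an integer $0\le \ell\le p'-2$. We write it as $\ell=2r$, allowing $r$ to be a half-integer.

Let $q:=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and let $z:=e^{2\pi iu}$. Fractional powers are defined through $\tau$ and $u$, so that $(q^nz)^a=q^{na}z^a$. The character of level $N$ and spin $2r$ is given by the Weyl--Kac formula \cite{KW}, which in the normalization of \cite{BM2} reads
\begin{equation}\label{equation:WK}
\chi_{2r}^N(z;q)=\frac{\Theta_{2r+1,p'}(z;q^p)-\Theta_{-2r-1,p'}(z;q^p)}{\Theta_{1,2}(z;q)-\Theta_{-1,2}(z;q)},
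\qquad
\Theta_{a,b}(z;q):=\sum_{n\in\Z+a/2b}q^{bn^2}z^{-bn}.
\end{equation}
The string functions $C_{2s,2r}^N(q)$ are the coefficients in the expansion of the character by weights:
\begin{equation}\label{equation:fourier}
\chi_{2r}^N(z;q)=\sum_{s\in r+\Z}C_{2s,2r}^N(q)\,q^{\frac pj s^2}z^{-s}.
\end{equation}

We put $(x)_\infty:=\prod_{n\ge0}(1-q^nx)$. The theta function, in the two forms related by Jacobi's triple product identity, and the Appell function of \cite{HM} are
\begin{gather}
j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n,\label{equation:j-def}\\
m(x,z;q):=\frac1{j(z;q)}\sum_{n\in\Z}\frac{(-1)^nq^{\binom n2}z^n}{1-q^{n-1}xz}.\label{equation:m-def}
\end{gather}
As in \cite{BM2}, the letters $j$ and $m$ denote these functions when followed by arguments with a semicolon, and denote integers otherwise.

\subsection{Earlier proofs and related work}\label{subsection:earlier}
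The proof in \cite[Sections 7 and 9]{BM2} works with the string functions and has four stages. Each string function is written as a difference of two Hecke-type double-sums \cite{SW}. A functional equation for double-sums \cite[Proposition 6.3]{HM} is applied to both. The resulting $4p$ theta terms are cancelled and regrouped into a quasi-periodic relation. Finally, the relation is inserted into \eqref{equation:fourier}, and the double series that results is rearranged into Appell functions. For odd spin, Konenkov and Mortenson established the quasi-periodic relation in \cite[Theorem 3.1]{KM2} and then the decomposition in \cite[Theorem 2.2]{KM3}.

We work with the character instead. The first three stages are replaced by the evaluation of one limit, and the last by the remark that a certain geometric series has no constant term.

The techniques are classical. Writing a polar part as the average of a rational function is taken from \cite[Section 8]{DMZ}, which builds on \cite[Chapter 3]{Zw}. Subtracting Appell-type sums with the same poles from a theta quotient, and then determining the difference from finitely many Laurent coefficients, is a method that Hickerson used for the mock theta conjectures \cite{H}. For other families of characters, related decompositions and residue calculations appear in \cite{CLRW,Sem}. That residues of admissible characters are essentially Virasoro minimal model characters goes back to Mukhi and Panda \cite{MP}.

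What we add is small but removes most of the work. Although the admissible characters form a vector-valued Jacobi form, the shift $z\mapsto q^{2p}z$ does not mix them, so each one can be treated alone. Moreover, the rational function can be chosen so that the string functions and the required Appell functions are visible in it from the start, see \eqref{equation:R-def}. In contrast to the arguments of \cite{DMZ,Zw}, the proof of the decomposition then involves no shifting of contours.

\section{Results}

In Section \ref{subsection:polarFinite} we state the polar-finite decomposition, and in Section \ref{subsection:strings} two results on string functions. We abbreviate
\begin{equation*}
h:=-\frac18+\frac{p(2r+1)^2}{4p'},
\end{equation*}
and for $m\in\Z$ we set
\begin{align}
\Phi_m&:=j(-q^{p(2r+1)+mp'};q^{2pp'})-q^{m(p'-2r-1)}j(-q^{p(2r+1)-mp'};q^{2pp'}),\label{equation:Phi-def}\\
a_m&:=(-1)^{p+m}q^{\binom p2-pr+\binom{m+1}2+m(r-p)}\frac{\Phi_m}{(q)_\infty^3}.\label{equation:a-def}
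\end{align}

\subsection{The polar-finite decomposition for both spins}\label{subsection:polarFinite}

\begin{theorem}\label{theorem:polarFinite}
Let $k\in r+\Z$ and $S:=\{k,k+1,\dots,k+j-1\}$. As an identity of meromorphic functions,
\begin{align*}
\chi_{2r}^N(z;q)
&=\sum_{s\in S}z^{-s}q^{\frac pjs^2}C_{2s,2r}^N(q)\,j(-q^{p(j-2s)}z^j;q^{2pj})\\
&\quad+q^h\sum_{s\in S}q^{ps}z^{-s}j(-q^{p(j-2s)}z^j;q^{2pj})\\
&\qquad\quad\times\sum_{m=1}^{p-1}a_m\Big(q^{ms-2ps}m(-q^{jm-2ps},-q^{p(j+2s)}z^{-j};q^{2pj})\\
&\qquad\qquad\qquad\qquad\quad+q^{-ms}m(-q^{jm+2ps},-q^{p(j-2s)}z^{j};q^{2pj})\Big).
\end{align*}
\end{theorem}

\begin{remark}
For $r\in\Z$ and $k=0$, writing out $h$ and $a_m$ gives exactly \cite[Theorem 2.3]{BM2}. For odd spin, take $k=\frac12$ and write $r+\frac12$, $s+\frac12$ in place of $r$, $s$. This gives \cite[Theorem 2.2]{KM3}. For $p=1$ the polar part is empty, and one is left with the classical theta expansion.
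\end{remark}

\subsection{Quasi-periodicity and Appell function forms of string functions}\label{subsection:strings}

Our proof does not use the quasi-periodic relations \cite[Theorem 2.1]{BM2} and \cite[Theorem 3.1]{KM2}, but its first step gives them as well. For $t<0$ we read $\sum_{n=1}^t$ as $-\sum_{n=t+1}^0$.

\begin{theorem}\label{theorem:quasi}
For $s\in r+\Z$ and $t\in\Z$, we have
\begin{align*}
&C_{2jt+2s,2r}^N(q)-C_{2s,2r}^N(q)\\
&\qquad=q^{h+ps-\frac pjs^2}\sum_{n=1}^tq^{-2pj\binom n2-2psn}
\sum_{m=1}^{p-1}a_m\big(q^{m(jn+s-j)}-q^{-m(jn+s)}\big).
\end{align*}
\end{theorem}

In \cite[Section 2.4]{BM2} one finds a heuristic expansion of the even-spin string functions in Appell functions, up to an unspecified theta term. Since $k$ is arbitrary in Theorem \ref{theorem:polarFinite}, we obtain that expansion together with its theta term.

\begin{corollary}\label{corollary:appell}
Let $s\in r+\Z$, let $z$ be generic, and put $y:=-q^{p(j-2s)}z^j$ and $Q:=q^{2pj}$. Then
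\begin{align*}
q^{\frac pjs^2}C_{2s,2r}^N(q)
&=\frac1{j(y;Q)}\cdot\frac1j\sum_{\zeta^j=1}(\zeta z)^s\chi_{2r}^N(\zeta z;q)\\
&\quad-q^h\sum_{m=1}^{p-1}a_m\Big(q^{(m-p)s}m(-q^{jm-2ps},Q/y;Q)\\
&\qquad\qquad\qquad\qquad+q^{(p-m)s}m(-q^{jm+2ps},y;Q)\Big).
\end{align*}
\end{corollary}

\section{Overview of the paper}

Section \ref{section:prelim} records three changes of summation index and rewrites the character. Section \ref{section:polarFinite} proves Theorem \ref{theorem:polarFinite}. These two sections are the whole proof: beyond elementary complex analysis, they rely only on the character formula \eqref{equation:WK} and the triple product identity \eqref{equation:j-def}. Section \ref{section:strings} proves Theorem \ref{theorem:quasi} and Corollary \ref{corollary:appell}.

\section{Technical preliminaries}\label{section:prelim}

For $t\in\Z$ we have the standard identities
\begin{gather}
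\Theta_{a,b}(q^{2t}z;q)=q^{-bt^2}z^{-bt}\Theta_{a,b}(z;q),\label{equation:Theta-shift}\\
j(q^tx;q)=(-1)^tq^{-\binom t2}x^{-t}j(x;q),\label{equation:j-shift}\\
m(x,z;q)=x^{-1}m(x^{-1},q/z;q).\label{equation:m-flip}
\end{gather}
They follow from the substitutions $n\to n+t$, $n\to n-t$, and $n\to1-n$ in the respective series, together with $j(q/z;q)=j(z;q)$ for the last.

We normalize the character and its coefficients by
\begin{equation*}
F(z):=q^{-h}\chi_{2r}^N(z;q),\qquad c_s:=q^{\frac pjs^2-h}C_{2s,2r}^N(q),
\end{equation*}
and we put
\begin{equation*}
\varphi(z):=\sum_{n\in\Z}q^{pn(p'n+2r+1)}z^{p'n}=j(-q^{p(p'+2r+1)}z^{p'};q^{2pp'}).
\end{equation*}
The two terms in the numerator of \eqref{equation:WK} are $q^{h+1/8}z^{\mp(r+1/2)}\varphi(z^{\mp1})$. The denominator is $q^{1/8}z^{-1/2}j(z;q)$, as one sees by separating even and odd $n$ in \eqref{equation:j-def}. Hence
\begin{equation}\label{equation:F-quotient}
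F(z)=\frac{z^{-r}\varphi(z^{-1})-z^{r+1}\varphi(z)}{j(z;q)}.
\end{equation}
The numerator vanishes at $z=1$, which cancels the factor $1-z$ of $j(z;q)$. The expansion by weights comes from expanding the reciprocals of the remaining factors as geometric series, and these converge absolutely for $|q|<|z|<|q|^{-1}$. So $F$ is holomorphic near the unit circle, and by \eqref{equation:fourier} its Laurent expansion there is
\begin{equation}\label{equation:F-laurent}
F(z)=\sum_{s\in r+\Z}c_sz^{-s}.
\end{equation}

For odd spin, $F$ and the functions $R$ and $G$ below are $z^{1/2}$ times single-valued functions of $z$. Statements about poles, rationality, and Laurent expansions then refer to the single-valued factor. Nothing else depends on the parity of the spin.

\section{The polar-finite decomposition for positive admissible-level characters}\label{section:polarFinite}

Theorem \ref{theorem:polarFinite} rests on two propositions, which we prove at the end of the section. The first says that the coefficients $a_m$ are the residues of the character, up to normalization.

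\begin{proposition}\label{proposition:poles}
We have
\begin{equation}\label{equation:functional}
F(z)=q^{pj}z^jF(q^{2p}z).
\end{equation}
In the annulus $|q|^{2p}<|z|\le1$, the only possible poles of $F$ are simple ones at $z=q^{p-m}$ with $|m|<p$. Moreover,
\begin{equation}\label{equation:residues}
\lim_{w\to1}(1-w)F(q^{p-m}w)=a_m,\qquad a_{-m}=-q^{-jm}a_m.
\end{equation}
\end{proposition}

The second rebuilds the character from these residues and $j$ consecutive string functions. Define the rational function
\begin{equation}\label{equation:R-def}
R(z):=\sum_{s\in S}z^{-s}\bigg(c_s+\sum_{|m|<p}\frac{a_mq^{(p-m)s}}{1-(q^{m-p}z)^j}\bigg).
\end{equation}

\begin{proposition}\label{proposition:average}
We have
\begin{equation}\label{equation:average}
F(z)=\sum_{t\in\Z}q^{pjt^2}z^{jt}R(q^{2pt}z).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:polarFinite}]
Put $Q:=q^{2pj}$ and $y_s:=-q^{p(j-2s)}z^j$. Then
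\begin{equation*}
q^{pjt^2-2pst}z^{jt}=(-1)^tQ^{\binom t2}y_s^t,\qquad
(q^{2pt+m-p}z)^j=Q^{t-1}(-q^{jm+2ps})y_s.
\end{equation*}
So the sums over $t$ in \eqref{equation:average} are the series \eqref{equation:j-def} and \eqref{equation:m-def}, and
\begin{equation*}
F(z)=\sum_{s\in S}z^{-s}j(y_s;Q)\bigg(c_s+q^{ps}\sum_{|m|<p}a_mq^{-ms}m(-q^{jm+2ps},y_s;Q)\bigg).
\end{equation*}
The term $m=0$ vanishes because $\Phi_0=0$. For $1\le m\le p-1$, equations \eqref{equation:residues} and \eqref{equation:m-flip} turn the term with index $-m$ into
\begin{equation*}
a_{-m}q^{ms}m(-q^{2ps-jm},y_s;Q)=a_mq^{ms-2ps}m(-q^{jm-2ps},Q/y_s;Q).
\end{equation*}
Since $Q/y_s=-q^{p(j+2s)}z^{-j}$, multiplying by $q^h$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:poles}]
By \eqref{equation:Theta-shift}, the shift $z\to q^{2p}z$ multiplies the numerator of \eqref{equation:WK} by $q^{-pp'}z^{-p'}$ and the denominator by $q^{-2p^2}z^{-2p}$. This is \eqref{equation:functional}. The zeros of $j(z;q)$ are simple and lie at the integral powers of $q$, and $F$ is regular at $z=1$. This locates the poles.

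Let $n:=p-m$. The product in \eqref{equation:j-def} shows that $j(w;q)/(1-w)\to(q)_\infty^3$ as $w\to1$, so \eqref{equation:F-quotient} and \eqref{equation:j-shift} give
\begin{equation*}
\lim_{w\to1}(1-w)F(q^nw)=\frac{(-1)^nq^{\binom n2-nr}}{(q)_\infty^3}\Big[\varphi(q^{-n})-q^{n(2r+1)}\varphi(q^n)\Big].
\end{equation*}
Here
\begin{equation*}
\varphi(q^{-n})=j(-q^{p(2r+1)+mp'};q^{2pp'}),\qquad
\varphi(q^n)=q^{mp'-p(2r+1)}j(-q^{p(2r+1)-mp'};q^{2pp'}),
\end{equation*}
the latter by \eqref{equation:j-shift} with $t=1$. The bracket is therefore $\Phi_m$. As $\binom n2=\binom p2+\binom{m+1}2-mp$, the limit is $a_m$.

Finally, $m\to-m$ multiplies $\Phi_m$ by $-q^{-m(p'-2r-1)}$, and it multiplies the power of $q$ in \eqref{equation:a-def} by $q^{m(2p-2r-1)}$. The product of these two factors is $-q^{-jm}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:average}]
Let $G(z)$ be the right-hand side of \eqref{equation:average}. Since $R$ is rational, on a compact subset of $\C^*$ the terms with $|t|$ large are bounded by $|q|^{pjt^2}K^{|t|}$ for some constant $K$. So the series converges locally uniformly away from the poles of its terms. The substitution $t\to t+1$ shows that $G$ satisfies \eqref{equation:functional}.

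We first show that $F-G$ has no poles. With $w=q^{m-p}z$, the multiplier of $a_m$ in \eqref{equation:R-def} is
\begin{equation*}
\sum_{s\in S}\frac{w^{-s}}{1-w^j}=\frac{w^{1-j-k}}{1-w}.
\end{equation*}
Thus the poles of $R$ in $\C^*$ all lie in the annulus $|q|^{2p}<|z|\le1$, and by Proposition \ref{proposition:poles} the difference $F-R$ has no pole in this annulus. Neither do the terms of $G$ with $t\ne0$. Hence $F-G$ has no pole in the annulus, and by \eqref{equation:functional} it has none in $\C^*$. It therefore has a Laurent expansion valid on all of $\C^*$, whose coefficients are linked by \eqref{equation:functional}:
\begin{equation}\label{equation:recurrence}
F(z)-G(z)=\sum_{s\in r+\Z}d_sz^{-s},\qquad d_{s-j}=q^{p(j-2s)}d_s.
\end{equation}

We now compute $d_s$ for $s\in S$ on the circle $|z|=1$, where the series for $G$ converges uniformly. Let $|m|<p$ and $v:=(q^{2pt+m-p}z)^j$. Then $|v|<1$ for $t\ge1$ and $|v|>1$ for $t\le0$, so
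\begin{equation*}
\frac{z^{jt}}{1-v}=
\begin{cases}
z^{jt}(1+v+v^2+\cdots)&\text{if } t\ge1,\\
-z^{jt}(v^{-1}+v^{-2}+\cdots)&\text{if } t\le0.
\end{cases}
\end{equation*}
In both cases this is a series in $z^j$ with no constant term. The elements of $S$ are distinct modulo $j$, so for $s\in S$ the only contribution to $z^{-s}$ in $G$ is the monomial $c_sz^{-s}$ of the term $t=0$. By \eqref{equation:F-laurent} we get $d_s=0$ for $s\in S$, and then \eqref{equation:recurrence} gives $d_s=0$ for all $s$.
\end{proof}

\section{The quasi-periodic relations and the Appell function forms}\label{section:strings}

\begin{proof}[Proof of Theorem \ref{theorem:quasi}]
We apply the residue theorem to the single-valued function $z^{s-1}F(z)$ on $|q|^{2p}\le|z|\le1$. By \eqref{equation:F-laurent} and \eqref{equation:functional}, its counterclockwise integrals over the outer and inner circles are $2\pi i\,c_s$ and $2\pi i\,q^{p(2s-j)}c_{s-j}$. By \eqref{equation:residues}, its residue at $q^{p-m}$ is $-a_mq^{(p-m)s}$. Pairing $m$ with $-m$, we find
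\begin{equation*}
c_s-q^{p(2s-j)}c_{s-j}=q^{ps}\sum_{m=1}^{p-1}a_m\big(q^{m(s-j)}-q^{-ms}\big).
\end{equation*}
After multiplication by $q^{h-\frac pjs^2}$, the left-hand side is $C_{2s,2r}^N(q)-C_{2s-2j,2r}^N(q)$. Now replace $s$ by $s+jn$, which changes the exponent $ps-\frac pjs^2$ by $-2pj\binom n2-2psn$, and sum over $n$ from $1$ to $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:appell}]
Take $k=s$ in Theorem \ref{theorem:polarFinite} and multiply by $z^s$, which makes both sides single-valued. The terms indexed by $s'\in S$ become $z^{s-s'}$ times functions of $z^j$. Averaging over $z\to\zeta z$ with $\zeta^j=1$ keeps only those with $s'=s$. It remains to divide by $j(y;Q)$.
\end{proof}

\end{document}
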